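\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\db}{\bar\partial}
\newcommand{\hn}{\hat\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}

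\begin{document}

\title[The Bochner Laplacian on a presymplectic manifold]{Semiclassical eigenvalue asymptotics for the Bochner Laplacian on a presymplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Guillemin and Uribe describes the low-lying spectrum of the renormalized Bochner Laplacian on high tensor powers of a line bundle with symplectic curvature. We extend it to curvature of any constant rank. The spectral density function is replaced by an explicit Schr\"odinger operator along the leaves of the null foliation, whose von Neumann trace gives the distribution of the eigenvalues. For one-dimensional leaves we locate the limit spectrum, and we prove that the number of eigenvalues below any of its gaps is exactly the Riemann--Roch number of a closed symplectic hypersurface. We also obtain eigenvalue asymptotics for magnetic wells made of compact leaves.
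\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a Hermitian line bundle with a Hermitian connection $\nabla^L$ over a closed Riemannian manifold $(X,g)$, and let $\Delta^{L^p}=(\nabla^{L^p})^*\nabla^{L^p}$ be the Bochner Laplacian on its $p$th tensor power. Write the curvature as $R^L=-i\bB$, put $\omega=\bB/2\pi$, and define $B:TX\to TX$ by $\bB(u,v)=g(Bu,v)$. The renormalized Bochner Laplacian is
\[
\Delta_p=\Delta^{L^p}-p\tau,\qquad \tau=\tfrac12\Tr (B^*B)^{1/2}.
\]

For symplectic $\omega$, the theorem of Guillemin and Uribe \cite{GU}, in the form given in \cite{BU,MM02,MM08}, makes three statements for large $p$.
\begin{itemize}
\item[(GU1)] The spectrum of $\Delta_p$ lies in $[-C,C]\cup[cp,\infty)$, with $c,C>0$ independent of $p$.
\item[(GU2)] There are exactly $\int_X e^{p\omega}\Td(TX)$ eigenvalues in $[-C,C]$.
\item[(GU3)] They are asymptotically distributed as the values of a smooth function on $X$, the spectral density function.
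\end{itemize}
This cluster is the lowest Landau level. It is the basis of the theory of generalized Bergman kernels \cite{MM08} and of Kordyukov's eigenvalue asymptotics for discrete wells \cite{K}. If $\omega$ is degenerate, as it always is in odd dimension, the particle can move along the kernel of $\omega$, and the cluster is no longer isolated. Our aim is to find what takes the place of (GU1)--(GU3). The standing hypothesis is the following.

\begin{ass}\label{a:1}
The form $\omega$ has constant rank $2n>0$. We write $\dim X=2n+k$.
\end{ass}

For $k=1$ this is an open condition. It covers differentials of contact forms, and all nowhere vanishing magnetic fields in dimension three.

The bundle $F=\ker B$ is tangent to a foliation $\cF$ of dimension $k$, and $L$ is flat along the leaves. Let $H=F^\perp$. Put $J=B(B^*B)^{-1/2}$ on $H$ and $J=0$ on $F$, and let $H^{1,0}$, $H^{0,1}$ be the eigenbundles of $J$ for $i$, $-i$. At each point choose an orthonormal basis $\{w_j\}$ of $H^{1,0}$ with $Bw_j=ia_jw_j$, $a_j>0$. Then $\tau=\sum a_j$, and we put $\varrho=\prod a_j$. The Bott connection on $H\cong TX/F$ is a flat connection along the leaves which preserves $\bB$. Its holonomy is the linear holonomy of $\cF$.

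The model operator is built from the following data:
\begin{itemize}
\item the vector field $\xi=\sum_a(\nabla^{TX}_{e_a}J)e_a$, where $\{e_a\}$ is an orthonormal basis of $TX$;
\item the Bott derivatives $J_1,\dots,J_k$ of $J|_H$ along an orthonormal basis of $F$;
\item the Nijenhuis tensor $\nu_{jl}^m=g([\bar w_j,\bar w_l],\bar w_m)$, where the $\bar w_j$ are extended to sections of $H^{0,1}$;
\item the non-negative Laplacian $\Delta_\cF$ of the leaves.
\end{itemize}
Define a connection on $L^p$ and two smooth functions on $X$ by
\begin{gather}
\hn=\nabla^{L^p}-\tfrac i2\,g(\xi,\cdot),\qquad V_0=-\tfrac14|\xi|^2-\tfrac12\Div(J\xi),\notag\\
V=V_0-\varrho^{1/2}\Delta_\cF\varrho^{-1/2}+\frac1{16}\sum_{\alpha=1}^k\Tr J_\alpha^2+2\sum_{j<l}\sum_m\frac{a_m|\nu_{jl}^m|^2}{a_j+a_l+a_m}.\label{e:V}
\end{gather}

For $x\in X$, consider in $L^2(H_x)$, with the Liouville measure, the operators
\[
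\nabla^0_v=\partial_v-\tfrac i2\bB_x(Z,v),\qquad Z,v\in H_x .
\]
Let $\cP_x$ be the common kernel of the $\nabla^0_{\bar w}$, $\bar w\in H^{0,1}_x$, and let $\Pi$ be the orthogonal projection onto it. The Bott connection followed by $\Pi$ is a connection on $\cP$ along the leaves.

Suppose that a leaf $\Lambda$ has trivial linear holonomy. (This is so for the leaf through almost every point; see Section~\ref{s:density}.) Then all $H_x$, $x\in\Lambda$, are identified with one symplectic space $\RR^{2n}$. There is a standard factorization
\[
L^2(\RR^{2n})=\cC\otimes\cG,\qquad \cC\cong\cG\cong L^2(\RR^n),
\]
into cyclotron and guiding centre variables. The $\nabla_v^0$ act on $\cC$ by the Schr\"odinger representation, and the magnetic translations act irreducibly on $\cG$ \cite[Chapter 1]{Fo}. We have $\cP_x=\cK_x\otimes\cG$, where $\cK_x\subset\cC$ is the line spanned by a Gaussian. The line bundle $\cK\to\Lambda$ carries the projected connection. The \emph{model operator} is the self-adjoint operator
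\[
\cH_p=\nabla^*\nabla+V\quad\text{in } L^2(\Lambda,L^p\otimes\cK),
\]
where $\nabla$ is the tensor product of $\hn$ and this connection. It depends on $p$ only through the flat bundle $L^p|_\Lambda$. We write $\varphi(\cH_p)(x,x)$ for the value on the diagonal of the kernel of $\varphi(\cH_p)$, taken on the leaf through $x$ with respect to the leaf volume.

Our first result is the counterpart of (GU3).

\begin{thm}\label{t:density}
For every $\varphi\in C_c(\RR)$,
\[
p^{-n}\Tr\varphi(\Delta_p)=\frac1{(2\pi)^n}\int_X\varphi(\cH_p)(x,x)\,\varrho(x)\,dv_X(x)+o(1),\qquad p\to\infty .
\]
\end{thm}

The integral is the von Neumann trace of Connes \cite{Co} for the transverse measure $\omega^n/n!$. It does not depend on $p$ if almost all leaves are simply connected.

Now let $k=1$ and let $X$ be oriented. Then $F$ is spanned by a unit vector field $R$. Its flow is denoted by $\Phi_t$, and its orbits are the field lines. On a line every connection is trivial, so the model operator becomes
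\[
\cH_x=-\frac{d^2}{dt^2}+V(\Phi_tx)\quad\text{in }L^2(\RR).
\]
Put
\[
\Sigma=\overline{\textstyle\bigcup_{x\in X}\sigma(\cH_x)},\qquad E_0=\min\Sigma .
\]
Eigenvalues $\lambda_1\le\lambda_2\le\dots$ are always repeated according to multiplicity. The next two theorems are the counterparts of (GU1) and (GU2).

\begin{thm}\label{t:spectrum}
Let $k=1$ and let $X$ be oriented.
\begin{enumerate}
\item A compact set disjoint from $\Sigma$ contains no eigenvalue of $\Delta_p$ for large $p$.
\item Suppose that the non-closed field lines are dense. Then the number of eigenvalues of $\Delta_p$ in any open interval meeting $\Sigma$ tends to infinity. In particular, $\lambda_j(\Delta_p)\to E_0$ for every $j$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:RR}
Let $k=1$, let $X$ be oriented, and let $\lambda>E_0$, $\lambda\notin\Sigma$. There is a non-empty closed hypersurface $S\subset X$, transverse to the field lines and hence symplectic, such that for all large $p$
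\begin{equation}\label{e:RR}
\#\{j:\lambda_j(\Delta_p)\le\lambda\}=\int_S e^{p\omega}\Td(TS).
\end{equation}
Consequently, $\Sigma=[E_0,\infty)$ whenever $[\omega]^n\cup H^1(X,\RR)=0$. This applies if $\omega$ is exact or if $b_1(X)=0$.
\end{thm}

If $\tau$ is constant, these theorems describe the bottom of the spectrum of $\Delta^{L^p}$ itself. For variable $\tau$ and any $k$, we treat wells which are discrete in the space of leaves.

\begin{ass}\label{a:2}
The set $W$ on which $\tau$ takes its minimum $\tau_0$ is a finite union of compact leaves, and $Q_x=\frac12\operatorname{Hess}_x\tau$ is positive definite on $H_x$ for $x\in W$.
\end{ass}

Let $\cD_p$ be the Friedrichs extension of $\nabla^*\nabla+V+\Pi Q\Pi$ in $L^2(W,L^p\otimes\cP)$, defined initially on smooth sections with values in Schwartz functions. The operator $\Pi Q\Pi$ dominates a harmonic oscillator in $\cG$, so $\cD_p$ has discrete spectrum.

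\begin{thm}\label{t:wells}
Under Assumption \ref{a:2}, for every $j$,
\[
\lambda_j(\Delta^{L^p})=p\tau_0+\lambda_j(\cD_p)+o(1),\qquad p\to\infty .
\]
\end{thm}

For $k=0$, Theorem \ref{t:density} is (GU3), and Theorem \ref{t:wells} gives the first two terms of the expansion in \cite{K}. In that case the spectral density function was computed in \cite{MM08,K2}. For almost K\"ahler metrics, \eqref{e:V} reduces to the known value $\frac1{24}|\nabla^{TX} J|^2$. Higher Landau levels of symplectic forms are studied in \cite{Ch}.

For $k>0$, Demailly's formula \cite{De} counts eigenvalues on the scale $p$, which is too coarse to detect $\cH_p$. The papers \cite{HKRV,Mo,Mo2} treat wells which are non-degenerate points. There the particle is confined to a small part of a leaf, and the global geometry of $\cF$ plays no role. Savale \cite{Sa,Sa2} proved a sharp bound for the number of small eigenvalues, and a trace formula, for the Dirac operator of a contact form under conditions on the metric. As far as we know, none of (GU1)--(GU3) had been extended to general forms of constant rank. We do not treat forms of variable rank, and we prove Theorems \ref{t:spectrum} and \ref{t:RR} only for $k=1$.

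\begin{rem}
For trivial $L$ and $\nabla^L=d-i\mathbf A$, the operator $p^{-2}\Delta^{L^p}$ is the magnetic Schr\"odinger operator $(i\hbar d+\mathbf A)^*(i\hbar d+\mathbf A)$ with $\hbar=1/p$. Suppose that $\mathbf A$ is a contact form and that $g=\mathbf A^2+d\mathbf A(\cdot,J\cdot)$ is a contact metric. Then $\tau=n$, $\varrho=1$, $\xi=-nR$, and
\[
V=-\frac{n^2}4+\frac1{16}\Tr(\mathcal L_RJ)^2+\frac23\sum_{j<l}\sum_m|\nu_{jl}^m|^2 .
\]
If the non-closed Reeb orbits are dense, then $\lambda_j(\Delta^{L^p})=np+E_0+o(1)$ for every $j$, and the spectrum of $\Delta^{L^p}-np$ fills $[E_0,\infty)$ in the limit.
\end{rem}

\begin{rem}\label{r:U}
Theorems \ref{t:density}--\ref{t:RR} hold for $\Delta_p+U$, where $U\in C^\infty(X,\RR)$, with $V$ replaced by $V+U$. One only has to add $U$ to $V_0$ in the proofs.
\end{rem}

Section \ref{s:quasi} turns sections over a leaf into approximate solutions for $\Delta_p$. It uses the rescaling method of \cite{MM08,K}. The connection on $\cK$ and the term $\frac1{16}\sum\Tr J_\alpha^2$ arise as the Berry connection and the Born--Huang potential of adiabatic theory; see \cite{Ma} for formal effective Hamiltonians of this kind in $\RR^3$. Section \ref{s:reduction} shows, by a coherent state transform, that these solutions account for all low-lying eigensections. Theorems \ref{t:density} and \ref{t:wells} are proved there. Leafwise traces have appeared before in a different asymptotic problem, the adiabatic limit \cite{K3}. Section \ref{s:lines} deals with $k=1$. The hypersurface $S$ is obtained from the map to the circle that Johnson \cite{Jo} used to label gaps of one-dimensional operators.

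\section{Approximate eigensections}\label{s:quasi}

\subsection{Rescaling and main result}\label{s:rescaling}
Let $\sigma$ be the standard symplectic form on $\RR^{2n}$. By a \emph{chart} we mean a local diffeomorphism $\pi:D\times Y\to X$, where $D\subset\RR^k_t$ is an open cube and $Y\subset\RR^{2n}_y$ is an open ball, such that $\pi^*\bB=\sigma$. We trivialize $\pi^*L$ so that
\[
\nabla^{L^p}=d-\tfrac{ip}2\sigma(y,dy).
\]
Embedded charts cover $X$ by the Darboux theorem. In Section \ref{s:lines} we also need charts which are not injective.

In a chart, the plaques $D\times\{y\}$ are open pieces of leaves, and $dy$ identifies $H$ with $\RR^{2n}$ so that the Bott connection is trivial. We have
\begin{equation}\label{e:vol}
dv_X=\varrho^{-1}dv_\cF\,dy .
\end{equation}
Multiplying by square roots of densities, we regard sections over the chart as elements of $L^2(dt\,dy)$, and sections over a plaque as elements of $L^2(dt)$. The model operator on $D\times\{y\}$ is then a differential operator $\cH_y$. Its coefficients are smooth in $(t,y)$ and independent of $p$.

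Put $h=p^{-1/2}$. For a centre $y$ in a fixed compact subset of $Y$, define
\[
(\sT_yv)(t,y')=h^{-n}e^{\frac{ip}2\sigma(y,y')}\,v\big(t,(y'-y)/h\big).
\]
This map is unitary. For a constant vector $b\in\RR^{2n}$ it satisfies $\nabla^{L^p}_b\sT_y=h^{-1}\sT_y\nabla^0_b$.

Let $\mathscr S$ be the space of smooth functions $v(t,Z)$ which are compactly supported in $t$ and Schwartz in $Z$. The symbol $\cO(h^m)$ stands for a family $v$, depending on $y$ and $h$, such that $h^{-m}v$ is bounded in $\mathscr S$, with supports in a fixed compact subset of $D$. For operators, $\cO(h^m)$ means that $\cO(1)$ is mapped to $\cO(h^m)$. We always multiply $\sT_yv$ by a fixed cut-off function of $y'$, equal to $1$ near the set of centres. This causes errors $\cO(h^\infty)$ and is not shown in the notation.

\begin{prop}\label{p:quasi}
Let $v_0=\cO(1)$ and $v_0(t,\cdot)\in\cP_{(t,y)}$ for all $t$. Then there is $v=v_0+\cO(h)$ such that
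\[
\Delta_p\sT_yv=\sT_y\big((\cH_y\otimes1)v_0+\cO(h)\big).
\]
\end{prop}

The proof occupies the next two subsections.

\subsection{A Bochner--Kodaira formula}
Let $\hn_Fu$ and $\db u$ be the restrictions of $\hn u$ to $F$ and to $H^{0,1}$.

\begin{lem}\label{l:BK}
We have $\Delta_p=\hn_F^*\hn_F+2\db^*\db+V_0$.
\end{lem}

\begin{proof}
Write $\nabla=\nabla^{L^p}$, and let $\{w_j\}$ be any local orthonormal frame of $H^{1,0}$. We have $\nabla_w^*=-\nabla_{\bar w}-\Div\bar w$ and $\sum_jR^L(w_j,\bar w_j)=\tau$. Hence
\[
\sum_j\big(\nabla_{w_j}^*\nabla_{w_j}-\nabla_{\bar w_j}^*\nabla_{\bar w_j}\big)=p\tau+\nabla_\eta,
\]
where $\eta=\sum_j\big([w_j,\bar w_j]+(\Div w_j)\bar w_j-(\Div\bar w_j)w_j\big)$. Taking the divergence of $J=i\sum_j\big(g(\cdot,\bar w_j)w_j-g(\cdot,w_j)\bar w_j\big)$, we find $\eta=i\xi$. Thus
\[
\langle\Delta_pu,u\rangle=\|\nabla_Fu\|^2+2\|\nabla_{H^{0,1}}u\|^2+\RE\langle i\nabla_\xi u,u\rangle .
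\]
Split $\xi=\xi_F+\xi^{1,0}+\xi^{0,1}$. An integration by parts gives
\[
\RE\langle i\nabla_{\xi^{1,0}}u,u\rangle=\RE\langle i\nabla_{\xi^{0,1}}u,u\rangle-\tfrac12\int_X\Div(J\xi)|u|^2dv_X .
\]
It remains to complete the squares:
\begin{align*}
\|\nabla_Fu\|^2+\RE\langle i\nabla_{\xi_F}u,u\rangle&=\|\hn_Fu\|^2-\tfrac14\big\||\xi_F|u\big\|^2,\\
2\|\nabla_{H^{0,1}}u\|^2+2\RE\langle i\nabla_{\xi^{0,1}}u,u\rangle&=2\|\db u\|^2-\tfrac14\big\||\xi-\xi_F|u\big\|^2.\qedhere
\end{align*}
\end{proof}

In particular, $\Delta_p\ge\min V_0$. The norm
\[
\|u\|_1^2=\|\hn_Fu\|^2+2\|\db u\|^2+\|u\|^2
\]
satisfies
\begin{equation}\label{e:norm}
\|u\|_1^2\le\langle\Delta_pu,u\rangle+C\|u\|^2,\qquad \|\nabla^{L^p}u\|^2\le C\big(\|u\|_1^2+p\|u\|^2\big).
\end{equation}

\subsection{Construction of approximate eigensections}
We define $\db$ on sections of $\Lambda^q(H^{0,1})^*\otimes L^p$ as follows: extend the form by zero on $H^{1,0}\oplus F$, apply the exterior derivative of $\hn$, and restrict to $H^{0,1}$. For a section $u$ of $L^p$,
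\begin{equation}\label{e:dbar2}
(\db^2u)(\bar w_j,\bar w_l)=\sum_m\nu_{jl}^m\hn_{w_m}u+\hn_{[\bar w_j,\bar w_l]_F}u+c_{jl}u .
\end{equation}
The functions $c_{jl}$ do not depend on $p$, because $\bB(\bar w_j,\bar w_l)=0$.

From now on, operators are conjugated by $\sT_y$ without change of notation. Taylor expansion of the coefficients at $y$ and \eqref{e:dbar2} give
\begin{equation}\label{e:exp}
\begin{gathered}
\db=h^{-1}\db_0+\db_1+h\db_2+\cO(h^2),\qquad \db^2=h^{-1}\cN+\cO(1),\\
\hn_F^*\hn_F=\cA+\cO(h),
\end{gathered}
\end{equation}
together with the adjoint expansions. Here $\db_1$ and $\db_2$ are differential operators with coefficients polynomial in $Z$. With $\{\bar w^j\}$ the dual frame and all coefficients evaluated at $(t,y)$,
\[
\db_0=\sum_j\bar w^j\wedge\nabla^0_{\bar w_j},\qquad \cN=\sum_{j<l}\sum_m\nu_{jl}^m\,\bar w^j\wedge\bar w^l\,\nabla^0_{w_m}.
\]
The operator $\cA$ acts in $t$ only. By \eqref{e:vol}, it is the Bochner Laplacian of $\hn$ on the plaque plus the function $-\varrho^{1/2}\Delta_\cF\varrho^{-1/2}$.

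Fix $(t,y)$ and a basis which diagonalizes $B$ at this point. The operators $A_j=a_j^{-1/2}\nabla^0_{\bar w_j}$ commute and satisfy $[A_j,A_l^*]=\delta_{jl}$. Hence $\db_0^2=0$ and
\[
\Box=\db_0\db_0^*+\db_0^*\db_0=\sum_ja_j\big(A_j^*A_j+\bar w^j\wedge\iota_{\bar w_j}\big).
\]
This is a harmonic oscillator in $\cC$. It is invertible on forms of positive degree, and on functions orthogonal to its kernel $\cP$. The inverse preserves the Schwartz space and depends smoothly on $(t,y)$. In particular, if $r=\cO(1)$ and $\Pi r=0$, then Lemma \ref{l:BK} and \eqref{e:exp} give
\begin{equation}\label{e:corr}
\Delta_p\big(\tfrac12h^2\Box^{-1}r\big)=r+\cO(h).
\end{equation}

\medskip
{\bf The transverse part.}
Let $v_0$ be as in Proposition \ref{p:quasi}. Then $\db v_0=\alpha+\cO(h)$ with $\alpha=\db_1v_0$. Applying $\db$ and comparing with \eqref{e:exp}, we get $\db_0\alpha=\cN v_0$. Put
\[
v_1=-\db_0^*\Box^{-1}\alpha,\qquad\beta=\Box^{-1}\cN v_0 .
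\]
The Hodge decomposition of $\alpha$ reads $\alpha+\db_0v_1=\db_0^*\beta$. Therefore
\[
\db(v_0+hv_1)=h\db^*\beta+h\gamma+\cO(h^2)
\]
for some $\gamma=\cO(1)$. Since $(\db^*)^2=h^{-1}\cN^*+\cO(1)$, it follows that
\begin{equation}\label{e:trans}
\db^*\db(v_0+hv_1)=\cN^*\Box^{-1}\cN v_0+\db_0^*\gamma+\cO(h).
\end{equation}
The form $A_m^*v_0\,\bar w^j\wedge\bar w^l$ is an eigenvector of $\Box$ with eigenvalue $a_j+a_l+a_m$. Also $A_mA_{m'}^*v_0=\delta_{mm'}v_0$. So $2\cN^*\Box^{-1}\cN v_0$ equals $v_0$ multiplied by the last term of \eqref{e:V}. Note that $\Pi\db_0^*\gamma=0$.

\medskip
{\bf The leafwise part.}
Let $\Omega$ be a smooth unit section of $\cK$, and let a dot denote the derivative along the $\alpha$th vector of an orthonormal basis of $F$. Put $\tilde w_j=a_j^{-1/2}\bar w_j$ at the given point, and extend $\tilde w_j$ to a section of $H^{0,1}$. Then
\[
\dot{\tilde w}_j=\sum_ls_{jl}\overline{\tilde w_l}\mod H^{0,1},
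\]
and $(s_{jl})$ is symmetric because $H^{0,1}$ is Lagrangian. Differentiating $\nabla^0_{\tilde w_j}\Omega=0$ gives $A_j\dot\Omega=\sum_ls_{jl}A_l^*\Omega$. So the component of $\dot\Omega$ orthogonal to $\Omega$ is $\frac12\sum s_{jl}A_j^*A_l^*\Omega$, and its squared norm is $\frac12\sum|s_{jl}|^2$. On the other hand, $J_\alpha\tilde w_j=-2i\sum_ls_{jl}\overline{\tilde w_l}$, so $\Tr J_\alpha^2=8\sum|s_{jl}|^2$.

Now split the derivative of a section of $\cK\otimes\cG$ into its components in $\cK\otimes\cG$ and orthogonal to it, and insert this in the quadratic form of $\cA$. We obtain
\begin{equation}\label{e:leaf}
\Pi\cA v_0=\Big(\nabla^*\nabla-\varrho^{1/2}\Delta_\cF\varrho^{-1/2}+\frac1{16}\sum_\alpha\Tr J_\alpha^2\Big)v_0 .
\end{equation}

By Lemma \ref{l:BK}, \eqref{e:trans} and \eqref{e:leaf},
\[
\Delta_p(v_0+hv_1)=(\cH_y\otimes1)v_0+r+\cO(h),\qquad r=2\db_0^*\gamma+(1-\Pi)\cA v_0 .
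\]
Since $\Pi r=0$, formula \eqref{e:corr} shows that $v=v_0+hv_1-\frac12h^2\Box^{-1}r$ has the required property. This proves Proposition \ref{p:quasi}. \qed

\section{Reduction to the lowest Landau level}\label{s:reduction}

\subsection{Coherent states}
In a chart, fix a smooth unit section $\Omega_{t,y}$ of $\cK$ and a unit Schwartz vector $\zeta\in\cG$. Put $e_{t,y}=\Omega_{t,y}\otimes\zeta$. For $f\in C_c^\infty(D)$ and a section $u$ over the chart, define
\[
I_yf=\sT_y\big(f(t)e_{t,y}\big),\qquad
\cW u(t,y)=\Big(\frac p{2\pi}\Big)^{n/2}\int u(t,y')\,\overline{\sT_ye_{t,y}(y')}\,dy' .
\]
Thus $(p/2\pi)^{n/2}\langle u,I_yf\rangle=\langle\cW u(\cdot,y),f\rangle$.

Schur's test shows that a kernel bounded by $Ch^{-2n}(1+|y-y'|/h)^{-2n-1}$ defines an operator on $L^2$ which is bounded uniformly in $h$. Hence $\cW$ is uniformly bounded, and
\begin{equation}\label{e:Schur}
p^n\int|\langle u,\sT_yr_y\rangle|^2dy\le C\|u\|^2\qquad\text{if }r_y=\cO(1).
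\end{equation}

\begin{lem}\label{l:W}
Let $u$ be supported in a fixed compact subset of a chart, and let the centres range over a compact neighbourhood of its projection to $Y$. Then $\|\partial_t\cW u\|\le C\|u\|_1$ and
\[
\|u\|^2-Ch^{1/2}\|u\|_1^2\le\|\cW u\|^2\le(1+Ch^{1/2})\|u\|^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from Schur's test, since $\|\partial_tu\|\le C\|u\|_1$.

Take a partition of unity $\sum_a\chi_a(y)^2=1$ with bounded overlap, where $\chi_a$ is supported within distance $Ch^{1/2}$ of a point $y_a$ and $|d\chi_a|\le Ch^{-1/2}$. Let $\cW_a$ be the transform defined with the frozen vector $e_{t,y_a}$ and with all centres $y\in\RR^{2n}$. The $\ell^2$-valued operator $(\chi_a\cW-\cW_a\chi_a)_a$ has a kernel bounded by $Ch^{1/2}h^{-2n}(1+|y-y'|/h)^{-2n-1}$. Its norm is therefore $O(h^{1/2})$.

The map $\sT_y$ is $\sT_0$ composed with the magnetic translation by $y/h$, which acts on $\cG$ only. The orthogonality relations for the Schr\"odinger representation \cite[Chapter 1]{Fo} give $\|\cW_au'\|=\|\Pi_au'\|$. Here $\Pi_a$ is, for each $t$, the orthogonal projection onto $\sT_0(\Omega_{t,y_a}\otimes\cG)$. Consequently,
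\[
\|\cW u\|^2=\|u\|^2-\sum_a\|(1-\Pi_a)\chi_au\|^2+O(h^{1/2})\|u\|^2 .
\]
This proves the upper bound.

Let $u'=\chi_au$, and regard $\bar w_j(t,y_a)$ as a vector in the $y$-directions. On the support of $u'$, it differs from $\bar w_j$ by a bounded vector in $F$ and a vector of length $O(h^{1/2})$. The spectral gap of $\Box$ and \eqref{e:norm} give
\begin{align*}
\|(1-\Pi_a)u'\|^2&\le Ch^2\sum_j\|\nabla^{L^p}_{\bar w_j(t,y_a)}u'\|^2\le Ch^2\big(\|u'\|_1^2+h\|\nabla^{L^p} u'\|^2\big)\\
&\le C\big(h^2\|u'\|_1^2+h\|u'\|^2\big).
\end{align*}
The sum over $a$ is at most $Ch\|u\|_1^2$. This proves the lower bound.
\end{proof}

Let $\chi$ be a real smooth function with compact support in an embedded chart. Let $\{f_j\}$ be an orthonormal basis of Dirichlet eigenfunctions of the cube $D$, in increasing order, and put $f_{j,y}=\chi(\cdot,y)f_j$. (For $k=0$ there is a single function $f_1=1$.)

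\begin{lem}\label{l:frame}
There are numbers $\varepsilon_K\to0$ and $C_K$ such that, for all $u\in C^\infty(X,L^p)$,
\[
\Big|\,\|\chi u\|^2-\Big(\frac p{2\pi}\Big)^n\sum_{j\le K}\int|\langle u,I_yf_{j,y}\rangle|^2dy\,\Big|\le(\varepsilon_K+C_Kh^{1/2})\|u\|_1^2 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{l:W} to $\chi u$, and expand $\cW(\chi u)(\cdot,y)$ in the basis $\{f_j\}$. By the bound on $\partial_t\cW(\chi u)$, the terms with $j>K$ contribute at most $\varepsilon_K\|u\|_1^2$. For $j\le K$ we have $\chi I_yf_j=I_yf_{j,y}+\sT_y\cO(h)$, and the error is controlled by \eqref{e:Schur}.
\end{proof}

Cover $X$ by finitely many such functions, with $\sum\chi^2=1$. Let $N$ be the number of eigenvalues of $\Delta_p$ in $(-\infty,\lambda]$. The corresponding orthonormal eigensections have bounded norms $\|\cdot\|_1$ by \eqref{e:norm}. Sum Lemma \ref{l:frame} over them and use Bessel's inequality. For $K$ and $p$ large we get $N\le\frac12N+C_Kp^n$. Thus
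\begin{equation}\label{e:count}
\#\{j:\lambda_j(\Delta_p)\le\lambda\}\le C_\lambda p^n .
\end{equation}

\subsection{The distribution of eigenvalues}\label{s:density}
We now prove Theorem \ref{t:density}. First we check that almost every leaf has trivial linear holonomy. The holonomy pseudogroup of a transversal is described by countably many local diffeomorphisms. At a Lebesgue density point of its fixed point set, each of them has differential equal to the identity. So the linear holonomy is trivial outside a null set.

Fix a leaf $\Lambda$ with trivial linear holonomy and a compact set $\Lambda'\subset\Lambda$. Cover $\Lambda'$ by the central plaques $\{y=0\}$ of finitely many embedded charts. Choose them so that $dy$ induces the same trivialization of $H$ along $\Lambda$ in all charts.

Near a common point of two central plaques, the change of transverse coordinates is $y\mapsto y+O(|y|^2)$. The change of gauge is $\exp\big(ip(c+O(|y|^3))\big)$, where $e^{ipc}$ is the transition constant of the flat bundle $L^p|_\Lambda$. Hence, for a section $f$ of $L^p\otimes\cK$ supported in both plaques, the sections $I_0f$ defined by the two charts differ by $o(1)$ in $L^2$. Sections with disjoint compact supports in $\Lambda$ have asymptotically orthogonal images.

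Using a partition of unity, we obtain a linear map $\cI$ from sections of $L^p\otimes\cK$ supported in $\Lambda'$ to $C^\infty(X,L^p)$. It satisfies
\begin{equation}\label{e:I1}
\langle\cI f,\cI f'\rangle=\langle f,f'\rangle+o(1).
\end{equation}
By Proposition \ref{p:quasi}, for each $f$ there is $v\in C^\infty(X,L^p)$ such that, in $L^2$,
\begin{equation}\label{e:I2}
v=\cI f+o(1),\qquad\Delta_pv=\cI\cH_pf+o(1).
\end{equation}
These estimates are uniform for $f,f'$ with uniformly bounded covariant derivatives of every order.

Let $f$ be a fixed smooth section supported in a plaque, and let $z\notin\RR$. Since $\Lambda$ has bounded geometry, there are compactly supported functions $\chi_r$ on $\Lambda$, equal to $1$ on the support of $f$, whose first and second derivatives are $O(1/r)$. Put $f'=\chi_r(\cH_p-z)^{-1}f$. Then
\[
\|(\cH_p-z)f'-f\|+\|f'-(\cH_p-z)^{-1}f\|\le C_z/r .
\]
For fixed $r$, the derivatives of $f'$ are bounded uniformly in $p$ by elliptic regularity. Apply \eqref{e:I2} to $f'$ and use \eqref{e:I1}. Letting first $p\to\infty$ and then $r\to\infty$, we obtain
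\[
\langle(\Delta_p-z)^{-1}\cI f,\cI f\rangle-\langle(\cH_p-z)^{-1}f,f\rangle\to0 .
\]
The functions $(\cdot-z)^{-1}$ span a dense subspace of $C_0(\RR)$. Therefore, in any embedded chart, for almost every $y$ and every $f\in C^\infty_c(D)$,
\begin{equation}\label{e:pointwise}
\langle\varphi(\Delta_p)I_yf,I_yf\rangle-\langle\varphi(\cH_p)f,f\rangle\to0 .
\end{equation}
In the second term, $f$ is placed on the plaque $D\times\{y\}$. This term is a measurable function of $y$, as usual for leafwise operators \cite{Co}.

Apply Lemma \ref{l:frame} to an orthonormal basis of eigensections of $\Delta_p$, multiply by the values of $\varphi$ at the eigenvalues, and sum. By \eqref{e:count},
\[
p^{-n}\Tr\big(\chi^2\varphi(\Delta_p)\big)=\frac1{(2\pi)^n}\sum_{j\le K}\int\langle\varphi(\Delta_p)I_yf_{j,y},I_yf_{j,y}\rangle\,dy+O(\varepsilon_K+C_Kh^{1/2}).
\]
By \eqref{e:pointwise} and dominated convergence, the integrand can be replaced by $\langle\varphi(\cH_p)f_{j,y},f_{j,y}\rangle$ with an error $o(1)$. The kernel of $\varphi(\cH_p)$ on a plaque is smooth, with bounds independent of $p$ and $y$. So, as $K\to\infty$,
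\[
\sum_{j\le K}\langle\varphi(\cH_p)f_{j,y},f_{j,y}\rangle\to\int_{D\times\{y\}}\chi^2\,\varphi(\cH_p)(x,x)\,dv_\cF
\]
uniformly in $p$ and $y$. Let $p\to\infty$ and then $K\to\infty$, use \eqref{e:vol}, and sum over $\chi$. Theorem \ref{t:density} follows. \qed

\subsection{The case of discrete wells}
Here we prove Theorem \ref{t:wells}. Cover $W$ by finitely many embedded charts, each meeting $W$ exactly in its central plaque, such that the central plaques form a good cover. It suffices to argue along a subsequence of any given sequence of $p$'s. So we may assume that the transition constants of $L^p|_W$ converge. The bundles $L^p|_W$ can then be identified with one bundle in such a way that their connections converge smoothly. Let $\cD$ be the limit of $\cD_p$. Then $\lambda_j(\cD_p)\to\lambda_j(\cD)$.

Put $P_p=\Delta^{L^p}-p\tau_0=\Delta_p+p(\tau-\tau_0)$. After conjugation by $\sT_0$, we have $p(\tau-\tau_0)=Q+\cO(h)$. We apply Proposition \ref{p:quasi} and remove the term $(1-\Pi)Qv_0$ by means of \eqref{e:corr}.

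The local solutions are glued as in Section \ref{s:density}. The only difference is that the rescaled changes of coordinates now tend to linear symplectic maps, which are the transition maps of the Bott connection. We obtain an asymptotically isometric linear map $\cI$, defined on smooth Schwartz-valued sections $v_0$ over $W$. We also obtain sections $v$, linear in $v_0$, with
\begin{equation}\label{e:wq}
v=\cI v_0+o(1),\qquad P_pv=\cI\cD v_0+o(1).
\end{equation}
These $v_0$ form a core for the quadratic form of $\cD$. So the min-max principle gives $\limsup\lambda_j(P_p)\le\lambda_j(\cD)$.

Let $u_p$ be normalized eigensections of $P_p$ whose eigenvalues converge to a finite limit $\lambda$. By \eqref{e:norm} and Assumption \ref{a:2},
\[
\|u_p\|_1^2+p\int_Xd(x,W)^2|u_p|^2dv_X\le C .
\]
In each chart, the rescaled sections $\tilde u_p=\sT_0^{-1}u_p$ therefore have $\partial_t\tilde u_p$, $\nabla^0\tilde u_p$ and $|Z|\tilde u_p$ bounded in $L^2$. The mass of $u_p$ at distance more than $rh$ from $W$ is $O(r^{-2})$. By Rellich's theorem, a subsequence converges in $L^2$ to a section $u$ over $W$ of norm one.

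Since $h\db u_p\to0$, we have $\db_0u=0$. Also $\partial_tu$ and $|Z|u$ are in $L^2$. Smoothing in $t$ and truncating in a Hermite basis of $\cG$ shows that $u$ belongs to the form domain of $\cD$. Pairing $u_p$ with the sections \eqref{e:wq} gives $\langle u,(\cD-\lambda)v_0\rangle=0$ for all $v_0$ in the core. Hence $\cD u=\lambda u$.

Apply this to the first $j$ eigensections of $P_p$, whose eigenvalues are bounded above and below. The limits are orthonormal, so $\liminf\lambda_j(P_p)\ge\lambda_j(\cD)$. \qed

\section{The case of one-dimensional leaves}\label{s:lines}

In this section $k=1$ and $X$ is oriented.

\subsection{The limit spectrum}
We prove Theorem \ref{t:spectrum}. Cover $X$ by embedded charts of the form $\pi(t,y)=\Phi_t(\pi(0,y))$, $|t|<\delta$. The flow preserves $\bB$. So the same formula, together with parallel transport in $L$, defines a chart for $|t|<T$, for any $T$. Each point of $X$ has at most $CT$ preimages in it. With a suitable choice of the phase of $\Omega_{t,y}$, we have $\cH_y=\cH_{\pi(0,y)}$.

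Suppose that $u_p$ are normalized eigensections with eigenvalues $\lambda_p\to\lambda\notin\Sigma$, along some sequence of $p$'s. Let $f_y$ be one of the families $f_{j,y}$ of Lemma \ref{l:frame}. Choose $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For large $T$, put
\[
g_y=\chi_0(t/T)(\cH_y-\lambda)^{-1}f_y .
\]
The resolvents are bounded uniformly in $y$. Hence $g_y$ is bounded in $C_c^\infty(-T,T)$, and
\[
(\cH_y-\lambda)g_y=f_y+r_y,\qquad\|r_y\|\le C/T,
\]
with $C$ independent of $T$ and $y$.

Apply Proposition \ref{p:quasi} to $g_ye_{t,y}$ in the long chart, and pair the result with $\pi^*u_p$, which satisfies the eigenvalue equation there. By \eqref{e:Schur}, for fixed $T$,
\[
p^n\int|\langle\pi^*u_p,I_y(f_y+r_y)\rangle|^2dy\le C_T\big(|\lambda_p-\lambda|^2+h^2\big)\to0 .
\]
The upper bound of Lemma \ref{l:W}, applied to $\pi^*u_p$ after a cut-off, gives
\[
\limsup_{p\to\infty}\Big(\frac p{2\pi}\Big)^n\int|\langle\pi^*u_p,I_yr_y\rangle|^2dy\le\sup_y\|r_y\|^2\cdot CT\le\frac CT .
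\]
It matters here that the leading constant in that lemma is $1$, whatever the chart. Since $T$ is arbitrary, $p^n\int|\langle u_p,I_yf_y\rangle|^2dy\to0$. Lemma \ref{l:frame} now gives $\|\chi u_p\|\to0$ for each cut-off function $\chi$. This contradicts $\|u_p\|=1$ and proves (1).

For (2), let an open interval contain a point of $\Sigma$. The operators $\cH_x$ depend continuously on $x$ in the strong resolvent sense. So the interval contains some $\lambda\in\sigma(\cH_x)$, where the field line through $x$ is not closed. Given $\varepsilon>0$, choose a unit vector $f\in C_c^\infty(\RR)$ with $\|(\cH_x-\lambda)f\|<\varepsilon$.

The leaf of $x$ is a line, so \eqref{e:I1} and \eqref{e:I2} apply. Use them with $m$ orthonormal choices of $\zeta$; different choices give asymptotically orthogonal images. For large $p$ we obtain an $m$-dimensional space on which $\|(\Delta_p-\lambda)v\|\le2\varepsilon\|v\|$. Since $m$ and $\varepsilon$ are arbitrary, the first claim of (2) follows. The second follows from it, from (1), and from $\Delta_p\ge\min V_0$. \qed

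\subsection{Gaps and Riemann--Roch numbers}
To prove Theorem \ref{t:RR}, we add to $\Delta_p$ a deep narrow well along a hypersurface without closing the gap. Then we count the states bound in the well.

For $U\in C(X,\RR)$, let $\Sigma(U)$ be the set $\Sigma$ defined with $V+U$ in place of $V$. Let $N_p(U,\mu)$ be the number of eigenvalues of $\Delta_p+U$ in $(-\infty,\mu]$. Theorem \ref{t:spectrum}(1) holds for $\Delta_p+U$: for smooth $U$ by Remark \ref{r:U}, and for continuous $U$ by uniform approximation. Eigenvalues are $1$-Lipschitz functions of $U$ in the uniform norm. Compactness of $[0,1]$ therefore gives the following lemma.

\begin{lem}\label{l:path}
Let $(U_s,\mu_s)$, $0\le s\le1$, be a continuous path in $C(X,\RR)\times\RR$ with $\mu_s\notin\Sigma(U_s)$. Then $N_p(U_0,\mu_0)=N_p(U_1,\mu_1)$ for all large $p$.
\end{lem}

{\bf The hypersurface.}
Fix $\lambda>E_0$ with $\lambda\notin\Sigma$. Let $\psi_x$ be a non-zero real solution of $\cH_x\psi=\lambda\psi$ which is square integrable at $+\infty$. It is unique up to a factor. Define $\vartheta(x)\in\RR/\pi\mathbb Z$ by
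\[
[\psi_x(0):\psi_x'(0)]=[\sin\vartheta(x):\cos\vartheta(x)].
\]
The map $\vartheta$ is continuous (cf.\ \cite{Jo}). Indeed, for a suitable $f$ supported in $(-1,0)$, the function $(\cH_x-\lambda)^{-1}f$ is a non-zero multiple of $\psi_x$ on $[0,\infty)$, and it depends continuously on $x$ in $H^2(\RR)$. Along the flow,
\[
R\vartheta=\cos^2\vartheta+(\lambda-V)\sin^2\vartheta .
\]
The zeros of $\psi_x$ are the times at which $\vartheta(\Phi_tx)=0$.

On an interval where $\psi_x\neq0$, for $f$ with compact support in this interval, we have
\[
\langle(\cH_x-\lambda)f,f\rangle=\int|f'-f\psi_x'/\psi_x|^2dt .
\]
By density,
\begin{equation}\label{e:Dir}
\langle(\cH_x-\lambda)f,f\rangle\ge0\quad\text{if $f\in H^1(\RR)$ vanishes at the zeros of $\psi_x$.}
\end{equation}
As $\lambda>E_0$, it follows that $\vartheta$ vanishes somewhere.

By mollification in flow boxes, choose a smooth map $\theta:X\to\RR/\pi\mathbb Z$ such that $\theta-\vartheta$ and $R\theta-R\vartheta$ are uniformly small. Put $\theta_s=\vartheta+s(\theta-\vartheta)$ for $0\le s\le1$. We can arrange that $R\theta_s\ge\frac12$ wherever $|\theta_s|\le c$, for some $c>0$. Then $S=\{\theta=0\}$ is a non-empty closed hypersurface transverse to $R$. The zeros $t_j$ of $t\mapsto\theta_s(\Phi_tx)$ are separated, uniformly in $s$ and $x$.

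\medskip
{\bf The deformation.}
Let $\Gamma:H^1(\RR)\to\ell^2$ be the map $f\mapsto(f(t_j))_j$, and consider
\[
\cH_x(s,M,\mu)=\cH_x-\mu-M\Gamma^*\Gamma:\ H^1(\RR)\to H^{-1}(\RR).
\]
Put $\mu_*=\min(\min V,\min V_0)-1$. We claim that, if $M_0$ is large, this operator has an inverse which is bounded uniformly in $x$ and along the broken line
\begin{equation}\label{e:line}
(0,0,\lambda)\longrightarrow(0,M_0,\lambda)\longrightarrow(0,M_0,\mu_*)\longrightarrow(1,M_0,\mu_*).
\end{equation}

Consider the first segment. The kernel of $G=(\cH_x-\lambda)^{-1}$ at $(t,t')$ contains the factor $\psi_x(\max(t,t'))$. Therefore $\Gamma G\Gamma^*=0$, and the inverse is explicit:
\[
\cH_x(0,M,\lambda)^{-1}=G+MG\Gamma^*\Gamma G .
\]
By perturbation, the claim also holds on the part $\lambda-\varepsilon_0\le\mu\le\lambda$ of the second segment, for some $\varepsilon_0>0$.

On the rest of the line, write $H^1(\RR)=E_+\oplus E_-$. Here $E_+=\ker\Gamma$, and $E_-$ is the closed span of the disjointly supported translates to the points $t_j$ of a fixed bump function equal to $1$ at the origin. On $E_-$, the quadratic form is at most $-\|f\|_{H^1}^2$ if $M_0$ is large. On $E_+$, it is at least $c\|f\|^2_{L^2}$: on the second segment by \eqref{e:Dir}, and on the third because $\mu_*\le\min V-1$. As $V$ is bounded, it is then at least $c'\|f\|_{H^1}^2$ on $E_+$. For $f=f_++f_-$ we get
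\[
\RE\langle\cH_x(s,M_0,\mu)f,f_+-f_-\rangle\ge c'\|f_+\|_{H^1}^2+\|f_-\|_{H^1}^2 .
\]
The operator is symmetric, so this proves the claim.

Let $\rho_\varepsilon\ge0$ be a smooth function with integral $1$ and support in $(-\varepsilon,\varepsilon)$. Put
\[
b_s=\rho_\varepsilon(\theta_s)\,R\theta_s\in C(X).
\]
Along an orbit, $b_s$ is a sum of non-negative bumps of integral $1$, supported within distance $2\varepsilon$ of the points $t_j$. So it differs from $\Gamma^*\Gamma$ by $O(\varepsilon^{1/2})$ as an operator $H^1\to H^{-1}$. For $\varepsilon$ small in terms of $M_0$, we conclude that $\mu\notin\Sigma(-Mb_s)$ along \eqref{e:line}. By Lemma \ref{l:path},
\begin{equation}\label{e:moved}
N_p(0,\lambda)=N_p(-M_0b_1,\mu_*)\quad\text{for large }p.
\end{equation}

\medskip
{\bf Counting the bound states.}
The flow identifies a neighbourhood of $S$ with $(-\delta,\delta)\times S$. After parallel transport along $R$, the bundle $L$ and its connection are pulled back from $S$. The isomorphisms $H\cong TX/F\cong TS$ turn $J$ into a smooth family $J_t$ of almost complex structures on $S$, compatible with $\bB$.

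Give $S$ the metric $\bB(\cdot,J_t\cdot)$, whose volume form is independent of $t$. This metric is almost K\"ahler, so $\xi=0$. By Lemma \ref{l:BK}, its renormalized Bochner Laplacian is $2\db_t^*\db_t$.

We apply (GU1) and (GU2) on $S$; see \cite{GU} and \cite[Corollary 1.2]{MM02}. The constants there come from the Lichnerowicz formula and are uniform in $t$. For large $p$, the spectrum of $2\db_t^*\db_t$ lies in $[0,C]\cup[cp,\infty)$. The spectral projection $P_t$ for $[0,C]$ has rank
\[
d_p=\int_Se^{p\omega}\Td(TS).
\]
The quadratic forms $2\|\db_tu\|^2+np\|u\|^2$ are the Dirichlet forms of these metrics, so they vary by a factor $1+O(|t-t'|)$. Integrating the resolvent identity over the circle $|z|=cp/2$, we obtain
\begin{equation}\label{e:Lip}
\|P_t-P_{t'}\|\le C|t-t'| .
\end{equation}

A vector in $H^{0,1}$ is the sum of a $(0,1)$-vector for $J_t$ and a bounded multiple of $\partial_t$. Hence the part of $\|u\|_1^2$ coming from $(-\delta,\delta)\times S$ is comparable, uniformly in $p$, to
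\begin{equation}\label{e:prod}
\int_{-\delta}^\delta\big(\|\partial_tu(t)\|^2+\|\db_tu(t)\|^2+\|u(t)\|^2\big)\,dt .
\end{equation}

For the lower bound, take $\chi_1\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$. For $u_0$ in the range of $P_0$, put $u(t)=\chi_1(t)P_tu_0$. By \eqref{e:Lip} and \eqref{e:prod}, for small $\varepsilon$,
\[
\|u\|_1^2\le C\|u_0\|^2,\qquad\langle b_1u,u\rangle\ge c\|u_0\|^2 .
\]
The constants depend on $S$, but not on $M_0$, $\varepsilon$ or $p$. If $M_0$ was chosen large enough, the quadratic form of $\Delta_p-M_0b_1-\mu_*$ is negative on this $d_p$-dimensional space. Thus $N_p(-M_0b_1,\mu_*)\ge d_p$.

For the upper bound, consider $H^1$-sections with $P_0u(0)=0$. They form a subspace of codimension $d_p$. For such $u$, \eqref{e:Lip} gives
\[
\|u(0)\|\le\|u(0)-u(t)\|+C|t|\,\|u(t)\|+\|(1-P_t)u(t)\| .
\]
The last term is at most $Ch\|\db_tu(t)\|$. Square this inequality and average over $0<t<h$. By \eqref{e:prod}, $\|u(0)\|^2\le Ch\|u\|_1^2$. Hence
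\[
\langle b_1u,u\rangle\le C\big(\|u(0)\|^2+\varepsilon\|u\|_1^2\big)\le C(h+\varepsilon)\|u\|_1^2 .
\]
With $M_0$ fixed, take $\varepsilon$ small and then $p$ large, so that $M_0\langle b_1u,u\rangle\le\frac12\|u\|_1^2$. By Lemma \ref{l:BK}, the quadratic form of $\Delta_p-M_0b_1$ on this subspace is at least $(\min V_0-\frac12)\|u\|^2>\mu_*\|u\|^2$. Thus $N_p(-M_0b_1,\mu_*)\le d_p$. Together with \eqref{e:moved}, this proves \eqref{e:RR}.

Finally, $S$ is co-oriented by $R$, so it is Poincar\'e dual to a class $a\in H^1(X,\RR)$. We have
\[
\Big|\int_Xa\wedge\omega^n\Big|=\int_S\omega^n>0 .
\]
If $[\omega]^n\cup H^1(X,\RR)=0$, no such hypersurface exists, and so every $\lambda>E_0$ belongs to $\Sigma$. The proof of Theorem \ref{t:RR} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BU} D. Borthwick, A. Uribe, \emph{Almost complex structures and geometric quantization}, Math. Res. Lett. 3 (1996), 845--861.

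\bibitem{Ch} L. Charles, \emph{On the spectrum of non degenerate magnetic Laplacian}, arXiv:2109.05508.

\bibitem{Co} A. Connes, \emph{Sur la th\'eorie non commutative de l'int\'egration}, Lecture Notes in Math. 725, Springer, 1979, 19--143.

\bibitem{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Stud. 122, Princeton University Press, 1989.

\bibitem{GU} V. Guillemin, A. Uribe, \emph{The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. 1 (1988), 105--113.

\bibitem{HKRV} B. Helffer, Yu. Kordyukov, N. Raymond, S. V\~u Ng\d{o}c, \emph{Magnetic wells in dimension three}, Anal. PDE 9 (2016), 1575--1608.

\bibitem{Jo} R. A. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.

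\bibitem{K3} Yu. A. Kordyukov, \emph{Adiabatic limits and spectral geometry of foliations}, Math. Ann. 313 (1999), 763--783.

\bibitem{K} Yu. A. Kordyukov, \emph{Semiclassical eigenvalue asymptotics for the Bochner Laplacian of a positive line bundle on a symplectic manifold}, arXiv:1908.01756.

\bibitem{K2} Yu. A. Kordyukov, \emph{The spectral density function of the renormalized Bochner Laplacian on a symplectic manifold}, arXiv:1912.07407.

\bibitem{MM02} X. Ma, G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. 240 (2002), 651--664.

\bibitem{MM08} X. Ma, G. Marinescu, \emph{Generalized Bergman kernels on symplectic manifolds}, Adv. Math. 217 (2008), 1756--1815.

\bibitem{Ma} P. Maraner, \emph{Quantum charged spinning particles in a strong magnetic field (a quantal guiding centre theory)}, J. Phys. A 30 (1997).

\bibitem{Mo} L. Morin, \emph{A semiclassical Birkhoff normal form for constant-rank magnetic fields}, arXiv:2005.09386.

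\bibitem{Mo2} L. Morin, \emph{Spectral asymptotics for the semiclassical Bochner Laplacian of a line bundle with constant rank curvature}, arXiv:2010.00226.

\bibitem{Sa} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, arXiv:1511.08545.

\bibitem{Sa2} N. Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, arXiv:1806.10956.

\end{thebibliography}

\end{document}
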